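\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newcommand{\gpres}[1]{\langle {#1} \rangle}
\newcommand{\npres}[1]{\langle\langle {#1} \rangle\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\begin{document}
\begin{frontmatter}
\title{Efficiency and Wall's D(2) property for large direct powers of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely presented group and let $H$ be a finite group whose abelianisation or Schur multiplier is nontrivial. We show that $G\times H^k$ is efficient for all sufficiently large $k$. For finite $G$ this was known for profinite presentations, by a theorem of Gruenberg and Kov\'acs, and the hypothesis on $H$ cannot be weakened. The conclusion also holds when $H$ is any finitely presented perfect group with nontrivial multiplier. When $G$ and $H$ are finite we show further that $G\times H^k$ has Wall's D(2) property. In particular, if a finite simple group has nontrivial multiplier then all but finitely many of its direct powers are efficient and have the D(2) property.
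\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $P=F/N$ be a finitely presented group, where $F$ is free of finite rank. Write $d(\cdot)$ for the least number of generators of a group and $b_1(P)$ for the torsion-free rank of $H_1(P)$. By Hopf's formula, the abelian group $A=N/[F,N]$ contains the Schur multiplier $H_2(P)=(N\cap[F,F])/[F,N]$ as a direct summand:
\begin{equation}\label{eqn:A}
A\cong H_2(P)\oplus \Z^{\,d(F)-b_1(P)}.
\end{equation}
At least $d(A)$ elements are needed to generate $N$ as a normal subgroup, and $P$ is \emph{efficient} if it has a presentation that attains this bound. A finite group is \emph{proficient} if the corresponding bound is attained by a profinite presentation. Proficiency can be decided by cohomology. Whether every proficient finite group is efficient is an open question, singled out in~\cite{GKKL}.

The efficiency of direct powers has been studied since Wiegold~\cite{Wiegold82} raised the question for the squares of $PSL(2,5)$ and $SL(2,5)$. Call $H$ \emph{superperfect} if $H_1(H)=H_2(H)=0$. Gruenberg and Kov\'acs~\cite[(2.6)]{GK99} proved that if $G,H$ are finite and $H$ is not superperfect, then $G\times H^k$ is proficient for all large $k$. Much less has been known about ordinary presentations. Harlander~\cite{Harlander96} showed that $G$ becomes efficient on taking its product with a suitably large elementary abelian group. For finite imperfect $H$, the efficiency of all powers of $H$ was reduced in~\cite{CRW97} to that of finitely many of them, and this was used to treat $H=A_4$. The powers of nonabelian simple groups listed as efficient in~\cite{GKKL} go no higher than $PSL(2,p)^3$ and $PSL(2,5)^4$; see~\cite{CMRW97}. For finitely presented perfect $H$, Bridson~\cite{Bridson} obtained asymptotic bounds for the number of relators of $H^k$.

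Our first main result shows that the theorem of Gruenberg and Kov\'acs holds in full for ordinary presentations, and extends it to infinite groups.

\begin{maintheorem}\label{thm:main}
Let $G$ be a finitely presented group and suppose that either
\begin{itemize}
\item[(i)] $H$ is a finitely presented perfect group with $H_2(H)\neq 0$, or
\item[(ii)] $H$ is a finite group that is not perfect.
\end{itemize}
Then $G\times H^k$ is efficient for all sufficiently large $k$.
\end{maintheorem}

\begin{maincorollary}\label{cor:iff}
The following are equivalent for a finite group $H$:
\begin{itemize}
\item[(a)] for each finite group $G$, the group $G\times H^k$ is efficient for all sufficiently large $k$;
\item[(b)] $H$ is not superperfect.
\end{itemize}
\end{maincorollary}

A group $P$ has the \emph{D(2) property} if every finite connected 3-complex $K$ with $\pi_1K\cong P$, $H_3(\widetilde K)=0$, and $H^3(K;V)=0$ for all $\Z P$-modules $V$, is homotopy equivalent to a finite 2-complex. Infinite groups without this property have recently been constructed~\cite{OpenAI,BBMN,Ivanov}. To our knowledge Wall's question of whether every finite group has the property remains open.

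\begin{maintheorem}\label{thm:D2}
Let $G,H$ be finite groups, where $H$ is not superperfect. Then $G\times H^k$ has the D(2) property for all sufficiently large $k$.
\end{maintheorem}

For example, if $H$ is an alternating group of degree at least five, or $H=PSL(2,q)$ with $q\geq5$ odd, then $H^k$ is efficient and has the D(2) property once $k$ is large.

Our method shares the use of root relations with the analysis of cyclically presented groups by Bogley and Williams~\cite{BW17}, and our substitutions resemble theirs. They work in the shift extension $\pres{t,x}{t^n,W}$, where a substitution $y=xt^f$ alters the arithmetic of the relator while leaving the extension unchanged. They then decompose their groups by adjoining roots, and in the case of equal exponents the common power of the roots is central. We work instead in the central extension $F/[F,N]$ of $P$. Root relations, and more generally the peripheral relations of knot groups, force a prescribed relator to commute with a generator. Substitutions $x\mapsto xt$ with $t\in N$ then move the classes of the new relators to independent positions in $A$, so that none of them is wasted. Equating relators in order to make them central is a classical device, used for instance in~\cite{CR80,Harlander96}.

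We fix the following notation. We put $[x,y]=x^{-1}y^{-1}xy$ and write $\npres{\R}$ for normal closure. For a finitely generated abelian group $C$ and a prime $p$ we put $d_p(C)=\dim C/pC$, so that $d(C)=\max_p d_p(C)$. In Sections~\ref{sec:perfect} and~\ref{sec:imperfect},
\begin{equation}\label{eqn:notation}
G=\pres{Y}{T}\ \text{with $Y,T$ finite},\qquad P=G\times H^k=F/N,\qquad A=N/[F,N],
\end{equation}
and implied constants depend only on $H$ and the presentation of $G$.

Section~\ref{sec:central} introduces centralising sets of relators, which give a criterion for efficiency. Section~\ref{sec:peripheral} constructs the relations that we use for perfect groups. In Sections~\ref{sec:perfect} and~\ref{sec:imperfect} we find centralising sets in cases (i) and (ii), respectively, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}. In Section~\ref{sec:D2} we use the same sets to prove Theorem~\ref{thm:D2}, and we finish by describing what remains open.

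\section{Centralising Sets of Relators}\label{sec:central}

\begin{definition}\label{def:central}
\em Let $P=F/N$ and $A=N/[F,N]$. A family $\R$ of $c$ elements of $N$ is a \emph{centralising set} if
\begin{itemize}
\item[(C1)] $[F,N]\leq\npres{\R}$;
\item[(C2)] $d_p(A/\gpres{\R})\leq d(A)-c$ for every prime $p$;
\item[(C3)] $c+d(F)+2\leq d(A)$.
\end{itemize}
\em
\end{definition}

Condition (C2) holds at $p$ whenever $\R$ is linearly independent in $A/pA$. Condition (C3) will be needed only in Section~\ref{sec:D2}.

\begin{lemma}\label{lem:criterion}
If $P=F/N$ admits a centralising set then $P$ is efficient.
\end{lemma}

\begin{proof}
By (C2) we can adjoin $d(A)-c$ elements of $N$ to $\R$ so that the resulting family generates $A$. Its normal closure contains $[F,N]$ by (C1), and so equals $N$.
\end{proof}

The next lemma will be used to verify (C1).

\begin{lemma}\label{lem:centralaut}
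Let $B$ be a subgroup of a group $E$ and let $g\in E$. If $[x,g]\in Z(B)$ for all $x$ in a generating set of $B$, then $g$ centralises $[B,B]$.
\end{lemma}

\begin{proof}
Conjugation by $g$ maps $B$ into $B$ and induces the identity on $B/Z(B)$. Hence $b\mapsto[b,g]$ is a homomorphism from $B$ to the abelian group $Z(B)$.
\end{proof}

For (C2) we need the freedom to multiply all members of a basis by prescribed elements of the multiplier.

\begin{lemma}\label{lem:basis}
Let $Q=F_0/N_0$, where $F_0$ has basis $X\sqcup X^*$ and each of $X,X^*$ maps onto a generating set of $Q$. For $x\in X\sqcup X^*$ let $\alpha_x\in H_2(Q)$. Then there are elements $t_x\in N_0\cap[F_0,F_0]$ representing $\alpha_x$ such that the elements $xt_x$ form a basis of $F_0$.
\end{lemma}

\begin{proof}
If $U\leq F_0$ and $UN_0=F_0$ then $[F_0,F_0]=[U,U][F_0,N_0]$, so every element of $H_2(Q)$ has a representative in $N_0\cap[U,U]$. For $x\in X$, choose $t_x$ in $U=\gpres{X^*}$, and put $X'=\{xt_x: x\in X\}$. Then $X'\sqcup X^*$ is a basis and $\gpres{X'}N_0=F_0$. Now choose $t_x$ in $\gpres{X'}$ for $x\in X^*$.
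\end{proof}

\section{Peripheral Elements of Perfect Groups}\label{sec:peripheral}

\begin{definition}\label{def:peripheral}
\em An element $h_0$ of a group $H$ is \emph{peripheral} if there are words $W_0,\ldots,W_l$ in letters $y_0,\ldots,y_l$ and elements $h_1,\ldots,h_l\in H$ such that
\begin{itemize}
\item[(P1)] the matrix $(\epsilon_{ij})$, where $\epsilon_{ij}$ is the exponent sum of $y_j$ in $W_i$, has determinant $\pm1$;
\item[(P2)] $W_0$ commutes with $y_0$ in the group $\pres{y_0,\ldots,y_l}{W_1,\ldots,W_l}$;
\item[(P3)] $W_i(h_0,\ldots,h_l)=1$ for $0\leq i\leq l$.
\end{itemize}
\em
\end{definition}

A homomorphic image of a peripheral element is peripheral, with the same words. For finite groups the words can be written down using a single root relation.

\begin{lemma}\label{lem:finiteperiph}
Every finite perfect group $H$ is generated by peripheral elements, with $l=1$.
\end{lemma}

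\begin{proof}
Suppose that $u,v,w\in H$ have pairwise coprime orders $a,b,c$ and that $uvw=1$. Since $c(a+b)$ is coprime to $ab$, there are integers $e,f$ with $ce(a+b)-abf=1$. Put
\[W_0=y_0^{ce}y_1^{af},\qquad W_1=y_1^a(y_0y_1)^b,\qquad h_0=w,\quad h_1=u.\]
The choice of $e,f$ gives (P1), and (P3) holds because $wu=v^{-1}$. In $\pres{y_0,y_1}{W_1}$ the element $y_1^a$ is a power of each of the generators $y_1$ and $y_0y_1$. It is therefore central, which gives (P2). Thus $w$ is peripheral, and by cyclic symmetry so are $u$ and $v$. Note also that $\gpres{u,v,w}$ is perfect, by (P1) and (P3).

Let $K$ be the normal subgroup generated by the members of all such triples, and suppose that $K\neq H$. Choose $L\leq H$ minimal subject to $LK=H$. Then $L\cap K$ lies in the Frattini subgroup of $L$, so is nilpotent. The group $L$ is insoluble, since it maps onto $H/K$. By a theorem of Thompson~\cite[Corollary~3]{Thompson68}, every finite insoluble group contains three nontrivial elements of pairwise coprime orders whose product is $1$. Such a triple in $L$ generates a nontrivial perfect subgroup of $L\cap K$, a contradiction.
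\end{proof}

\begin{example}[The group $A_5$]\label{ex:A5}
\em Taking $(a,b,c)=(2,3,5)$ gives $W_0=y_0^5y_1^8$ and $W_1=y_1^2(y_0y_1)^3$. The exponent matrix has rows $(5,8)$ and $(3,5)$, and these words show that the 5-cycles of $A_5$ are peripheral.\em
\end{example}

The group $\pres{y_0,y_1}{W_1}$ in Lemma~\ref{lem:finiteperiph} is a torus knot group. For infinite $H$ we use knots in arbitrary homology spheres; the surgery in the following proof is standard.

\begin{lemma}\label{lem:allperiph}
Every element of a finitely generated perfect group $H$ is peripheral.
\end{lemma}

\begin{proof}
Let $V$ be the connected sum of $g=d(H)$ copies of $S^1\times S^2$ and choose an epimorphism $\pi_1V\rightarrow H$. As $H$ is perfect, the kernel maps onto $H_1(V)$. So there is a link $L_1\cup\cdots\cup L_g$ in $V$ whose components represent elements of the kernel and form the standard basis of $H_1(V)$. The $i$th 2-sphere meets $L_j$ algebraically $\delta_{ij}$ times, so the meridian of $L_i$ is null-homologous in the link exterior. Hence the first homology of the exterior is isomorphic to $H_1(V)$, and any choice of longitudes gives a basis for it. Filling along these longitudes produces a homology 3-sphere $\Sigma$ and an epimorphism $\pi_1\Sigma\rightarrow H$.

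Given $h_0\in H$, take a knot in $\Sigma$ that represents a preimage of $h_0$, and let $C$ be its exterior. Then $\pi_1C$ contains a commuting meridian $\mu$ and longitude $\lambda$, where $\lambda$ maps to $h_0$ and $\pi_1C/\npres{\mu}=\pi_1\Sigma$. Since $C$ collapses to a 2-complex of Euler characteristic zero, $\pi_1C$ has a presentation with one more generator than relators. Adjoining a generator $y_0=\lambda$, we obtain a presentation $\pres{y_0,\ldots,y_l}{W_1,\ldots,W_l}$. Let $W_0$ be a word representing $\mu$. Then (P2) and (P3) are clear, and (P1) holds because $H_1(\Sigma)=0$.
\end{proof}

\section{Direct Powers of Perfect Groups}\label{sec:perfect}

We use the following theorem of Bridson~\cite{Bridson}: \emph{if $S$ is finitely presented and superperfect, then $S^k$ has a presentation with $O(\log k)$ generators and $O((\log k)^3)$ relators.} We also use the elementary fact that a group with an $r$-relator presentation has, on any generating family of size $n$, a presentation with at most $r+n$ relators.

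\begin{theorem}[Perfect Case]\label{thm:perfect}
Let $H$ be a finitely presented perfect group with $H_2(H)\neq0$. For all large $k$ the group $P$ in~(\ref{eqn:notation}) has a presentation $F/N$ that admits a centralising set.
\end{theorem}

\begin{proof}
Put $M=H_2(H)$ and let $S$ be the universal central extension of $H$, which is finitely presented and superperfect. By Lemma~\ref{lem:finiteperiph} or Lemma~\ref{lem:allperiph}, $H$ has a finite generating set of peripheral elements. Lift it to $\Omega\subset S$. Since $S$ is perfect and $M$ is central, $\Omega$ generates $S$.

\medskip\noindent\emph{The generators.}
For $I\subseteq\{0,\ldots,k-1\}$ let $\delta_I:S\rightarrow S^k$ be the diagonal map into the coordinates in $I$. Let $\mathcal I$ consist of the $2\lceil\log_2k\rceil$ sets obtained by prescribing one binary digit. Each singleton is an intersection of members of $\mathcal I$, and $[\delta_I(S),\delta_J(S)]=\delta_{I\cap J}(S)$. So the elements $\delta_I(\omega)$, for $I\in\mathcal I$ and $\omega\in\Omega$, generate $S^k$.

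Let $X$ and $X^*$ be disjoint alphabets, each representing this family. Let $F_0$ be free on $X\sqcup X^*$ and let $N_0$ be the kernel of $F_0\rightarrow S^k\rightarrow H^k$. The image of each letter is peripheral in $H^k$, with $l$ bounded independently of $k$. Let $F$ be free on $Y\sqcup X\sqcup X^*$.

Let $\T\subset N$ consist of $T$, the commutators $[x,y]$ for $x\in X\sqcup X^*$ and $y\in Y$, and $O((\log k)^3)$ defining relators for $S^k$ on $X\sqcup X^*$. Then $F/\npres{\T}=G\times S^k$. In particular
\begin{equation}\label{eqn:N0}
N=\npres{\T}N_0,\qquad [F_0,N_0]\leq\npres{\T}.
\end{equation}

By the K\"unneth formula $H_2(P)=H_2(G)\oplus M^k$, so by~(\ref{eqn:A}) there is a retraction $\theta:A\rightarrow M^k$. Every element of $M^k=H_2(H^k)$ is represented by an element of $N_0\cap[F_0,F_0]$.

\medskip\noindent\emph{The relators.}
The family $\R$ has members of two kinds. We shall see that their images under $\theta$ can be prescribed arbitrarily.

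First, for each $x\in X\sqcup X^*$ we include one element of $N_0\cap x[F_0,F_0]$. Such an element exists because $H^k$ is perfect. Multiplying it by elements of $N_0\cap[F_0,F_0]$ gives it any desired image under $\theta$.

Second, fix $r\in\T$. For each $x\in X\sqcup X^*$ take words $W_0,\ldots,W_l$ and elements $h_0,\ldots,h_l\in H^k$ as in Definition~\ref{def:peripheral}, where $h_0$ is the image of $x$. Choose preimages $w_0=x,w_1,\ldots,w_l$ of these elements in $F_0$. For elements $t_j\in N_0\cap[F_0,F_0]$ to be specified, we include
\begin{equation}\label{eqn:gadget}
\begin{aligned}
R_0&=W_0(w_0t_0,\ldots,w_lt_l)\,r^{-1},\\
R_i&=W_i(w_0t_0,\ldots,w_lt_l)\qquad(1\leq i\leq l).
\end{aligned}
\end{equation}
These lie in $N$ by (P3). Let $\alpha_j\in M^k$ be the class of $t_j$. As $A$ is central in $F/[F,N]$, we have
\[\theta(R_i)=\beta_i+\sum_{j=0}^l\epsilon_{ij}\alpha_j,\]
where $\beta_i$ does not depend on the $t_j$. By (P1) we can choose the $\alpha_j$ so that $\theta(R_0),\ldots,\theta(R_l)$ take any given values. Having chosen these classes for every $x$, we use Lemma~\ref{lem:basis} to choose the representatives $t_0$ in such a way that, for our fixed $r$, the elements $w_0t_0=xt_0$ form a basis of $F_0$.

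Doing this for every $r\in\T$ gives a family $\R$ of size $c=O((\log k)^5)$. Since $d(A)\geq k$, condition (C3) holds for large $k$. We may also assume that $c\leq k-d(H_2(G))$.

\medskip\noindent\emph{Condition (C2).}
Write $M=\Z/n_1\oplus\cdots\oplus\Z/n_m$, where the $n_i$ are non-negative, $n_1\neq1$, and $n_1|n_2|\cdots|n_m$. Let $z$ generate the first summand and let $z_i$ be its copy in the $i$th factor of $M^k$. We prescribe that $\theta$ send the members of $\R$ to distinct elements $z_i$.

If $p$ divides $n_1$, then the $z_i$ are independent modulo $p$, so $\R$ is independent in $A/pA$. If $p$ does not divide $n_1$, then
\[d_p(H_2(P))\leq d(H_2(G))+k(m-1)\leq km-c\leq d(H_2(P))-c,\]
so $d_p(A)\leq d(A)-c$ by~(\ref{eqn:A}). In both cases (C2) holds at $p$.

\medskip\noindent\emph{Condition (C1).}
Let $E=F/\npres{\R}$ and let $B$ be the image of $F_0$ in $E$. The relators of the first kind make $B$ perfect. Let $r\in\T$. By~(\ref{eqn:gadget}) and (P2), the image of $r$ lies in $B$ and commutes with the image of each $xt_0$. These elements generate $B$, so $r\in Z(B)$.

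This applies in particular to the commutators $[x,y]$, so by Lemma~\ref{lem:centralaut} each $y\in Y$ centralises $B$. Hence $Z(B)$ is central in $E$, and it contains the image of $\npres{\T}$. By~(\ref{eqn:N0}) and Lemma~\ref{lem:centralaut} again, the image of $N_0$ centralises $B$, and so it also lies in $Z(B)$. Therefore the image of $N$ is central in $E$, which is (C1).
\end{proof}

\section{Direct Powers of Imperfect Groups}\label{sec:imperfect}

When $H$ is imperfect, the commutators between different factors already contribute to the multiplier, and we use them in place of peripheral elements. The following fact goes back to Wiegold's work on growth sequences~\cite{Wiegold74}. We include a proof.

\begin{lemma}\label{lem:rank}
If $H$ is finite and $a=d(H_1(H))\geq1$, then $d(H^n)=an$ for all large $n$.
\end{lemma}

\begin{proof}
Put $Q=H^n$. Clearly $d(Q)\geq an$. Let $L$ be a maximal subgroup that fails to contain at least three of the factors, and consider the primitive action of $Q$ on the cosets of $L$. The nontrivial images of the factors are transitive and commute with one another. The centraliser of a transitive group is semiregular, so any two of these images coincide, both being the centraliser of a third. They are therefore abelian, and $L$ is normal. It follows that $Q$ has $O(n^2)$ non-normal maximal subgroups.

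Choose $an$ elements that generate $Q$ modulo $[Q,Q]$, and multiply them by independent uniformly random elements of $[Q,Q]$. A maximal subgroup $L$ containing all of the products satisfies $L[Q,Q]=Q$, so is not normal. For any given such $L$ this event has probability $|Q:L|^{-an}\leq2^{-n}$. So for large $n$ some choice generates $Q$.
\end{proof}

\begin{theorem}[Imperfect Case]\label{thm:imperfect}
Let $H$ be a finite group that is not perfect. For all large $k$ the group $P$ in~(\ref{eqn:notation}) has a presentation $F/N$ that admits a centralising set.
\end{theorem}

\begin{proof}
Put $a=d(H_1(H))$ and let $\Pi$ be the set of primes $p$ with $d_p(H_1(H))=a$. Fix $q\in\Pi$. The K\"unneth formula gives
\[d_p(H_2(H^n))=n\,d_p(H_2(H))+\binom n2d_p(H_1(H))^2.\]
Together with Lemma~\ref{lem:rank}, this allows us to fix $j\geq2$ such that, for all $n\geq j$, we have $d(H^n)=an$ and
\begin{equation}\label{eqn:margin}
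d_q(H_2(H^n))-d_p(H_2(H^n))\geq an|Y|+|T|\qquad(p\notin\Pi).
\end{equation}

For $k\geq j$ write $H^k=Q_1\times\cdots\times Q_s$, where $Q_i=H^{n_i}$ and $j\leq n_i<2j$. Choose presentations $Q_i=F_i/N_i=\pres{X_i}{T_i}$ on disjoint alphabets, with $|X_i|=an_i$ and $|T_i|$ bounded independently of $k$. Put $A_i=N_i/[F_i,N_i]$ and $X=\bigcup X_i$, and let $F$ be free on $Y\sqcup X$.

Let $\T$ consist of $T$, the sets $T_i$, and the commutators $[x,y]$ for $x\in X$ and $y\in Y$. Let $\mathcal C$ consist of the commutators $[u,v]$ with $u\in X_i$, $v\in X_{i'}$ and $i<i'$, and put $c=|\mathcal C|$. Then $N=\npres{\T\cup\mathcal C}$.

\medskip\noindent\emph{The relators.}
Divide the blocks $Q_i$ into two halves, each with at least $\lfloor s/2\rfloor$ blocks. We have $|\T|=O(k)$, while the number of members of $\mathcal C$ with both letters in a given half grows quadratically in $k$. So for large $k$ there is a map $\rho:\mathcal C\rightarrow\T\cup\{1\}$ with two properties:
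\begin{itemize}
\item $\rho(\gamma)=1$ whenever the letters of $\gamma$ lie in different halves;
\item for each $r\in\T$ and each half, $r=\rho(\gamma)$ for some $\gamma$ with both letters in that half.
\end{itemize}
Put $\R=\{\gamma\rho(\gamma)^{-1}:\gamma\in\mathcal C\}$.

\medskip\noindent\emph{Condition (C1).}
Let $B_1,B_2$ be the subgroups of $E=F/\npres{\R}$ generated by the two halves of $X$. They commute elementwise, and we put $B=B_1B_2$. Each $r\in\T$ is a commutator both in $B_1$ and in $B_2$, so it lies in $Z(B)\cap[B,B]$. Since $\T$ contains the commutators $[x,y]$, Lemma~\ref{lem:centralaut} shows that $Y$ centralises $[B,B]$. Thus every member of $\T$ is central in $E$. So is every member of $\mathcal C$, since $\gamma=\rho(\gamma)$ in $E$.

\medskip\noindent\emph{Conditions (C2) and (C3).}
The group $H_2(P)$ has as a direct summand the sum of the groups $H_2(Q_i)$ and $H_1(Q_i)\otimes H_1(Q_{i'})$ for $i<i'$. Also $|Y|\geq b_1(P)$. So~(\ref{eqn:A}) gives
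\begin{equation}\label{eqn:lower}
d(A)\geq d_q(A)\geq c+\sum_{i=1}^sd_q(A_i).
\end{equation}
As $d_q(A_i)\geq|X_i|+1$, condition (C3) holds once $s\geq|Y|+2$.

Let $p\in\Pi$. Then $X$ is a basis of $H_1(H^k;\Fp_p)$, so every letter of $X$ has exponent sum divisible by $p$ in every element of $N$. Given $\gamma=[u,v]\in\mathcal C$, map $F$ to the group of upper unitriangular $3\times3$ matrices over $\Fp_p$ by sending $u,v$ to the elementary matrices $e_{12}(1),e_{23}(1)$ and all other letters to $1$. Then $N$ maps into the centre, and we obtain a linear functional on $A/pA$. It is nonzero on $\gamma$. It vanishes on the other members of $\mathcal C$ and on $\T$, because none of these words involves both $u$ and $v$. Hence $\R$ is independent in $A/pA$.

Now let $p\notin\Pi$. The group $A/\gpres{\R}$ is generated by the image of $\T$. Therefore
\[d_p(A/\gpres{\R})\leq\sum_{i=1}^sd_p(A_i)+|X||Y|+|T|\leq\sum_{i=1}^sd_q(A_i)\leq d(A)-c,\]
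by~(\ref{eqn:margin}) and~(\ref{eqn:lower}). This proves (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:perfect} and~\ref{thm:imperfect} with Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:main} shows that (b) implies (a). For the converse, suppose that $H$ is superperfect. Following Swan~\cite{Swan65}, let $G=(\Z/7)^3\rtimes\Z/3$, where a generator of $\Z/3$ acts as multiplication by $2$. Let $V=\Fp_7$, with this generator acting as multiplication by $4$. Then $H_2(G)=0$, and the groups $H^i(G,V)$ have dimensions $0,0,3$ for $i=0,1,2$. By the K\"unneth formula the same holds for $G\times H^k$.

A presentation of $G\times H^k$ with $n$ generators and $r$ relators gives a 2-complex of Euler characteristic $1-n+r$. Computing this with coefficients in $V$ gives $1-n+r\geq3$. Efficiency would require $r=n$, so $G\times H^k$ is not efficient for any $k$.
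\end{proof}

\section{The D(2) Property}\label{sec:D2}

In this section $P$ is finite, $\Lambda=\Z P$, and modules are left modules. An \emph{algebraic 2-complex} is a complex $C_2\rightarrow C_1\rightarrow C_0$ of finitely generated free $\Lambda$-modules with $H_0=\Z$ and $H_1=0$. By Johnson's realisation theorem~\cite{Johnson03}, $P$ has the D(2) property if every algebraic 2-complex is chain homotopy equivalent to the chain complex of the universal cover of a presentation complex for $P$.

A vector $v\in\Lambda^b$ is \emph{unimodular} if its coordinates generate $\Lambda$ as a right ideal. By Bass's stable range theorem~\cite{Bass64}, if $b\geq3$ then every unimodular vector belongs to a basis. The next lemma is a general position argument of a standard kind.

\begin{lemma}\label{lem:unimodular}
Let $\phi:\Lambda^b\rightarrow L$ be an epimorphism, where $b\geq3$, and let $\ell\in L$. Suppose that $L/\Lambda\ell$ is generated by $b-1$ elements and that the $\Q P$-module $\Q\otimes L$ is generated by $b-2$ elements. Then some member of a basis of $\Lambda^b$ maps to $\ell$.
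\end{lemma}

\begin{proof}
Put $K=\ker\phi$. By semisimplicity, $\Q\otimes K$ contains a free summand of $(\Q P)^b$ of rank two. Clearing denominators, we find $w_1,w_2\in K$, homomorphisms $f_1,f_2:\Lambda^b\rightarrow\Lambda$ and an integer $s\geq2$ with $f_i(w_j)=s\delta_{ij}$.

We first find $v_0\in\phi^{-1}(\ell)$ that is unimodular modulo $s$. Let $\bar\Lambda$ be the quotient of $\Lambda/s\Lambda$ by its radical, and use bars for images in $\bar\Lambda^b$. Take any $u\in\phi^{-1}(\ell)$. Write $\bar\Lambda=I\oplus J$ as a sum of left ideals, where $J$ is the annihilator of $\bar u$ modulo $\bar K$. Then $\bar\Lambda\bar u+\bar K\cong I\oplus\bar K$. The quotient of $\bar\Lambda^b$ by this submodule is generated by $b-1$ elements, so $I\oplus\bar K$ contains a copy of $\bar\Lambda$. Hence $J$ embeds in $\bar K$.

Define $\psi:\bar\Lambda\rightarrow\bar\Lambda^b$ to be this embedding on $J$ and to be $\lambda\mapsto\lambda\bar u$ on $I$. Then $\psi$ is injective, hence split, and $\psi(1)\in\bar u+\bar K$. Let $v_0\in u+K$ be a lift of $\psi(1)$. It is unimodular over $\bar\Lambda$, and so modulo $s$.

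Now put $v=v_0+s\lambda_1w_1+s\lambda_2w_2$, so that $\phi(v)=\ell$ and $f_i(v)=f_i(v_0)+s^2\lambda_i$. Choose $\lambda_1\in\Z$ so that $f_1(v)$ is a unit of $\Q P$. Then $f_1(v)\Lambda$ has finite index $n$ in $\Lambda$. Choose $\lambda_2\in\Lambda$ so that $f_2(v)\equiv1$ modulo each prime that divides $n$ but not $s$. Then $v$ is unimodular modulo every prime, so it is unimodular and belongs to a basis.
\end{proof}

\begin{theorem}\label{thm:realise}
If a finite group $P=F/N$ admits a centralising set, then $P$ has the D(2) property.
\end{theorem}

\begin{proof}
Let $\R$ be a centralising set of size $c$ and let $C$ be an algebraic 2-complex. By the chain complex form of Schanuel's lemma~\cite{CS61}, the complex $C_1\rightarrow C_0$ and the chain complex of the Cayley graph associated with $F\rightarrow P$ become chain homotopy equivalent after free modules are added in degree one. We make the addition to $C$ by adjoining an acyclic free complex in degrees two and one. We make it to the Cayley graph by adjoining to $F$ some number $e$ of generators that map trivially to $P$.

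Write $P=F^+/N^+$ for the enlarged presentation. The equivalence identifies the 1-cycles of $C$ with $L=N^+/[N^+,N^+]$. So up to chain homotopy equivalence, $C$ is the chain complex of the enlarged Cayley graph extended by an epimorphism $\phi:\Lambda^b\rightarrow L$. Since $N^+/[F^+,N^+]\cong A\oplus\Z^e$, we have $b\geq d(A)+e$.

Let $R_1,\ldots,R_n$, where $n=c+e$, be the members of $\R$ together with the new generators, and let $\ell_i\in L$ be the class of $R_i$. By (C1), the normal closure of the $R_i$ contains $[F^+,N^+]$. Put $L_i=L/(\Lambda\ell_1+\cdots+\Lambda\ell_i)$. Then $L_n\cong A/\gpres{\R}$. By (C2) this is generated by $b-n$ elements. By (C3) its torsion-free rank is at most $d(F)\leq b-n-2$.

It follows that, for $0\leq i<n$, the module $L_{i+1}$ is generated by $b-i-1$ elements, the module $\Q\otimes L_i$ is generated by $b-i-2$ elements, and $b-i\geq3$. We may therefore apply Lemma~\ref{lem:unimodular} successively to the induced epimorphisms $\Lambda^{b-i}\rightarrow L_i$ and the images of $\ell_{i+1}$. After a unitriangular change of basis, this gives a basis $v_1,\ldots,v_b$ of $\Lambda^b$ with $\phi(v_i)=\ell_i$ for $i\leq n$.

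For $i>n$ choose $R_i\in N^+$ representing $\phi(v_i)$. The elements $R_1,\ldots,R_b$ generate $L$, and their normal closure contains $[N^+,N^+]$. So they are defining relators for $P$, and the resulting presentation complex realises $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D2}]
Combine Theorems~\ref{thm:perfect} and~\ref{thm:imperfect} with Theorem~\ref{thm:realise}.
\end{proof}

Our arguments depend on the multiplier of $H^k$ growing with $k$, and so they give no information about the powers of a superperfect group. Corollary~\ref{cor:iff} shows that Theorem~\ref{thm:main} fails for such groups when $G$ is arbitrary, but it does not decide the case $G=1$. In particular, we do not know whether $SL(2,5)^k$ is efficient for all large $k$. These groups are proficient~\cite{GKKL} and their ranks are unbounded. A positive answer would therefore give finite groups of deficiency zero that need more than three generators, and a negative answer would give a proficient finite group that is not efficient.

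\end{document}
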